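\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{\bf Morita equivalence and Picard groups\\ of arbitrary Poisson surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Out}{\mathrm{OutAut}}
\newcommand{\Mod}{\mathrm{Mod}_c}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Gr}{\mathfrak{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We describe all Morita equivalences between Poisson surfaces, with no
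assumption on the way in which the Poisson tensors vanish. On closed
surfaces, Morita equivalence turns out to be the same as gauge equivalence
up to diffeomorphism, and the Picard group of a singular structure is a
mapping class group. Results of this kind were known for structures with
linear degeneracies. We also prove, for every real reductive Lie algebra
$\g$, the conjecture of Bursztyn and Fernandes that $\Pic(\g^*)$ is the
group of outer Poisson automorphisms of $\g^*$.
\end{abstract}

\section{Introduction}

A closed surface is determined by its fundamental group, and by the
theorem of Dehn and Nielsen every outer automorphism of that group comes
from a diffeomorphism. These facts suggest a question in Poisson geometry.
Xu's {\bf Morita equivalence} \cite{Xu} compares Poisson manifolds through
their symplectic groupoids, which in the nondegenerate case are fundamental
groupoids. The {\bf Picard group} of self-equivalences, introduced by
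Bursztyn and Weinstein \cite{BW}, reduces in that case to the outer
automorphism group of $\pi_1$. When the Poisson tensor degenerates, do
Morita equivalences still come from maps?

For surfaces, the answer is known for the {\bf topologically stable
structures} (TSS) of Radko \cite{Ra}, which live on closed oriented
surfaces and vanish linearly along disjoint circles. Extending work of
Bursztyn and Radko \cite{BR} on the sphere, Bursztyn and Weinstein, in
collaboration with Radko, classified TSS up to Morita equivalence by a
labeled graph, and deduced that Morita equivalent TSS are gauge equivalent
up to diffeomorphism \cite[Sec.~8]{BW}. Radko and Shlyakhtenko \cite{RS}
computed the Picard groups of TSS, bringing the Dehn--Nielsen--Baer theorem
into the subject, and Villatoro \cite{Vi} treated stable $b$-symplectic
manifolds of any dimension. All of this work depends on the linear normal
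form along the degeneracy locus and on the modular vector field. Some more
degenerate structures on surfaces have been classified up to isomorphism
\cite{La,MP,Sc}, but we know of no description of their Morita
equivalences.

In this paper we remove every hypothesis on the degeneracy. The zero set
$Z$ may be any closed set, the tensor may vanish to infinite order, and
the surface need not be orientable. The symplectic and zero structures are
covered by \cite{BW,Xu}. For all the others, compact or not, we show that
Morita equivalences are the same thing as homotopy classes of maps which
are Poisson diffeomorphisms near $Z$ and homotopy equivalences off $Z$
(Theorem~\ref{thm:maps}). On closed surfaces these maps can be deformed to
diffeomorphisms. Thus {\em two such surfaces are Morita equivalent if and
only if they are gauge equivalent up to diffeomorphism, and a complete
invariant is given by the germ along $Z$ together with a finite labeled
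graph} (Theorem~\ref{thm:closed}). We then identify the Picard group with
a group of isotopy classes of diffeomorphisms, and exhibit it as an
extension of a group of germs by the mapping class groups of the open
leaves (Theorem~\ref{thm:pic}). No normal forms are used. Their place is
taken by the contractibility of the fibres of a bimodule, which for the
symplectic groupoid itself was exploited by Mart\'{\i}nez Torres \cite{MT}.

We also take up the other family of examples left open in \cite{BW}, the
duals of Lie algebras. Bursztyn and Fernandes \cite{BF} computed
$\Pic(\g^*)$ for compact semisimple $\g$. Their first step was to show that
every Morita self-equivalence of $\g^*$ comes from a Poisson
diffeomorphism, and they conjectured that this is so for all $\g$. We prove
their conjecture for a class which contains all real reductive Lie algebras
(Theorem~\ref{thm:lie}). We do not settle it in general.

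\section{Morita bimodules and their sections}\label{sec:sections}

We begin by collecting the facts that we need from
\cite{BF,BW,CF,MW,Xu}. Manifolds are Hausdorff and second countable, and
$I=[0,1]$. Signs are fixed so that $i_{\pi^\sharp\alpha}\omega=\alpha$ on
each symplectic leaf $(L,\omega)$ of $(P,\pi)$, and $X_f=\pi^\sharp df$. If
$P$ is integrable, $(\Gamma(P),\Omega)$ is its source-simply-connected
symplectic groupoid, with Poisson target map $t$ and anti-Poisson source
map $s$.

A {\bf Morita bimodule}
$P_1\stackrel{J_1}{\leftarrow}S\stackrel{J_2}{\rightarrow}P_2$ is a
symplectic manifold $(S,\omega_S)$ with a complete Poisson map $J_1$ and a
complete anti-Poisson map $J_2$. Both maps are required to be surjective
submersions with connected and simply-connected fibres, and the two
families of fibres are symplectic orthogonals of each other. Such a
bimodule has the following properties.

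\begin{itemize}
\item[(M1)] There are commuting actions of $\Gamma(P_1)$ on the left and
$\Gamma(P_2)$ on the right, principal with respect to $J_2$ and $J_1$
respectively. The left action is generated by the vector fields $V_\alpha$
defined by $i_{V_\alpha}\omega_S=J_1^*\alpha$. These span the tangent
spaces of the $J_2$-fibres, and $V_\alpha$ projects to
$\pi_1^\sharp\alpha$. Cotangent paths in $P_1$ lift to $S$ for their whole
duration. In particular, an integral curve of a time-dependent $V_\alpha$
exists as long as its projection does.
\item[(M2)] If $b$ and $\sigma$ are maps from a manifold to $\Gamma(P_1)$
and $S$ with $s\circ b=J_1\circ\sigma$, then
$(b\cdot\sigma)^*\omega_S=b^*\Omega+\sigma^*\omega_S$.
\item[(M3)] The relation $J_1^{-1}(L_1)=J_2^{-1}(L_2)$ is a
codimension-preserving bijection between symplectic leaves. Over
corresponding open leaves $(L_i,\omega_i)$ we have
$\omega_S=J_1^*\omega_1-J_2^*\omega_2$, and $\Gamma(P_i)$ restricts to the
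fundamental groupoid of $L_i$.
\end{itemize}

By a {\bf section} of $S$ we mean a smooth $\sigma:P_2\to S$ with
$J_2\circ\sigma=\id$. It determines a map and a closed $2$-form,
\[
\phi_\sigma=J_1\circ\sigma:P_2\to P_1,\qquad B_\sigma=\sigma^*\omega_S .
\]
In the other direction, to a map $\phi$ and a closed form $B$ we attach
\begin{equation}\label{eq:model}
S(\phi,B)=\{(g,x)\in\Gamma(P_1)\times P_2\mid s(g)=\phi(x)\},
\end{equation}
with the $2$-form $\pr_1^*\Omega+\pr_2^*B$ and the maps $J_1(g,x)=t(g)$,
$J_2(g,x)=x$. Its section $x\mapsto(1_{\phi(x)},x)$ gives back $(\phi,B)$.
By (M1) and (M2), $(g,x)\mapsto g\cdot\sigma(x)$ is an isomorphism
\begin{equation}\label{eq:reconstruct}
S(\phi_\sigma,B_\sigma)\cong S .
\end{equation}
If $\sigma$ and $\sigma'$ are sections of composable bimodules, with data
$(\phi,B)$ and $(\phi',B')$, then $x\mapsto[\sigma(\phi'(x)),\sigma'(x)]$
is a section of the tensor product $S*S'$, with data
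\begin{equation}\label{eq:compose}
(\phi\circ\phi',\ \phi'^*B+B').
\end{equation}

A section is a {\bf bisection} if $\phi_\sigma$ is a diffeomorphism. In
that case $\phi_\sigma$ carries to $\pi_1$ the {\bf gauge transform} of
$\pi_2$ by $B_\sigma$, which is the Poisson structure obtained by adding
$B_\sigma$ to the leafwise symplectic forms \cite{BF}. Conversely,
integrable Poisson manifolds which are gauge equivalent up to
diffeomorphism are Morita equivalent \cite{BR}. A bimodule comes from a
Poisson diffeomorphism exactly when it has a lagrangian bisection, and the
classes of such bimodules form the subgroup $\Out(P)\subseteq\Pic(P)$ of
outer Poisson automorphisms \cite{BF,BW}.

\section{Morita equivalence of Poisson surfaces}

A {\bf Poisson surface} is a connected $2$-manifold $\Sigma$, without
boundary, carrying a smooth bivector field $\pi$. It is always integrable,
and $\Gamma(\Sigma)$ is Hausdorff (see \cite{CF,MT}). We write $Z$ for the
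zero set of $\pi$, and $\omega$ for the symplectic form on
$\Sigma^\circ=\Sigma\setminus Z$. The leaves are the points of $Z$ and the
components of $\Sigma^\circ$. We call $\Sigma$ {\bf singular} if
$\emptyset\neq Z\neq\Sigma$. By (M3), a Morita equivalence between surfaces
preserves each of the three types: symplectic, zero, and singular.

The words ``near $Z$'' mean ``on some neighborhood of $Z$.'' For a family
of objects, the neighborhood must be independent of the parameter.

\subsection{Bimodules as homotopy classes of maps}

Throughout this subsection $\Sigma_1$ and $\Sigma_2$ are singular Poisson
surfaces, not necessarily compact. A smooth map
$\phi:\Sigma_2\to\Sigma_1$ is {\bf admissible} if
\begin{itemize}
\item[(a)] $\phi^{-1}(Z_1)=Z_2$, and $\phi$ restricts to a Poisson
diffeomorphism from an open neighborhood of $Z_2$ onto one of $Z_1$;
\item[(b)] $\phi:\Sigma_2^\circ\to\Sigma_1^\circ$ is a homotopy
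equivalence.
\end{itemize}
The form $\phi^*\omega_1-\omega_2$ then extends by zero to a smooth form
$B_\phi$ on $\Sigma_2$, and we put $S_\phi=S(\phi,B_\phi)$.

A smooth family $\phi_u$, $u\in I$, of admissible maps is an {\bf
admissible homotopy} if it is locally hamiltonian near $Z_2$. By this we
mean that there is a smooth family of sections $a_u$ of
$\phi_u^*T^*\Sigma_1$ such that, near $Z_2$,
\begin{equation}\label{eq:homotopy}
\partial_u\phi_u=\pi_1^\sharp a_u,\qquad d(a_u\circ d\phi_u)=0 .
\end{equation}
The first equation determines $a_u$ on $\Sigma_2^\circ$, so we may take it
to hold on all of $\Sigma_2$.

The first lemma shows that any section of a bimodule comes close to giving
an admissible map. For $S=\Gamma(\Sigma)$, part (i) is due to
Mart\'{\i}nez Torres \cite{MT}.

\begin{lemma}\label{lem:sections}
Let $\Sigma_1\leftarrow S\rightarrow\Sigma_2$ be a Morita bimodule.
\begin{itemize}
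\item[(i)] $J_1$ and $J_2$ are locally trivial bundles with fibre $\R^2$.
\item[(ii)] Let $\sigma_u$, $u\in I$, be a smooth family of sections, and
let $\phi_u=\phi_{\sigma_u}$. Each $\phi_u$ is a homotopy equivalence
satisfying $\phi_u^{-1}(Z_1)=Z_2$ and {\rm(b)}. For every sufficiently
small open neighborhood $U$ of $Z_2$, the map
$(u,x)\mapsto(u,\phi_u(x))$ is an open embedding of $I\times U$ in
$I\times\Sigma_1$, and its image contains $I\times U'$ for some open
neighborhood $U'$ of $Z_1$.
\end{itemize}
\end{lemma}

\begin{proof}
By (M1), each fibre of $J_1$ or $J_2$ is diffeomorphic to a source fibre
of one of the two groupoids. At a zero of the Poisson tensor, the source
fibre is a simply-connected $2$-dimensional Lie group. At any other point
it is the universal cover of an open leaf, and that leaf is noncompact
because the surface is connected and singular. In both cases the fibre is
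diffeomorphic to $\R^2$. Meigniez \cite[Cor.~31]{Me} proved that a
surjective submersion whose fibres are all diffeomorphic to $\R^n$ is a
locally trivial bundle. This gives (i).

It follows that $J_1$ and $J_2$ are homotopy equivalences, as are their
restrictions to $J_1^{-1}(\Sigma_1^\circ)=J_2^{-1}(\Sigma_2^\circ)$. This
proves the first assertion of (ii). By (M3) there is a bijection
$h:Z_2\to Z_1$ with $J_2^{-1}(x)=J_1^{-1}(h(x))$. Every $\phi_u$ restricts
to $h$, so $h$ is continuous, and by symmetry it is a homeomorphism. At
$x\in Z_2$ the section $\sigma_u$ is transverse to $J_2^{-1}(x)$, which is
also a $J_1$-fibre, so $d_x\phi_u$ is invertible. Thus
$(u,x)\mapsto(u,\phi_u(x))$ is a local diffeomorphism along the closed set
$I\times Z_2$, and maps it homeomorphically onto $I\times Z_1$. As in the
proof of the tubular neighborhood theorem, such a map is an open embedding
on a neighborhood of that set. Since $I$ is compact, neighborhoods of
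$I\times Z_i$ contain product neighborhoods.
\end{proof}

Since the fibres are contractible, sections exist. Moreover, a section
given near a closed subset of $\Sigma_2$, or a family of sections given
near a closed subset of $I\times\Sigma_2$, agrees near that subset with a
global one. We call a section $\sigma$ {\bf adapted} if $B_\sigma=0$ near
$Z_2$.

\begin{lemma}\label{lem:moser}
Every Morita bimodule $\Sigma_1\leftarrow S\rightarrow\Sigma_2$ has an
adapted section. Any two adapted sections are joined by a smooth family
$\sigma_u$ with $B_{\sigma_u}=0$ near $Z_2$.
\end{lemma}

\begin{proof}
We use Moser's method. We prove the second statement; the same argument
without the parameter $u$, applied to any section, proves the first.

Join the two adapted sections by a smooth family $\sigma_u$ which is
constant for $u$ near $0$ and near $1$. Choose $U$ and $U'$ as in
Lemma~\ref{lem:sections}, so small that $B_{\sigma_0}$ and $B_{\sigma_1}$
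vanish on $U$ and $U'\neq\Sigma_1$. Let $C_u$ be the $2$-form on $U'$
obtained by pushing $B_{\sigma_u}$ forward by $\phi_u|_U$. No component of
$U'$ is compact, so $H^2(U';\R)=0$ and $C_u=d\beta_u$ for a smooth family
of $1$-forms $\beta_u$. Multiplying by a function of $u$, we arrange that
$\beta_u=0$ for $u$ near $0$ and $1$.

The ratio $c_u=C_u/\omega_1$ is, up to sign, the pairing of $C_u$ with
$\pi_1$. It is therefore a smooth function on $U'$ which vanishes on $Z_1$,
and $i_{\pi_1^\sharp\alpha}C_u=c_u\alpha$ for every covector $\alpha$.
Shrink $U'$ so that $c_u<1$. For fixed $u$ and for $\tau\in I$, put
\begin{equation}\label{eq:moser}
\eta_\tau=\omega_S-\tau J_1^*C_u,\qquad
\alpha_\tau=\frac{\beta_u}{1-\tau c_u}.
\end{equation}
Then $i_{V_{\alpha_\tau}}\eta_\tau=J_1^*\beta_u$, so the flow $\Phi_\tau$
of $V_{\alpha_\tau}$ satisfies $\Phi_\tau^*\eta_\tau=\omega_S$ wherever it
is defined. It also preserves $J_2$. Since $\pi_1^\sharp\alpha_\tau$
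vanishes on $Z_1$, (M1) shows that the flow exists for all times on
$J_1^{-1}(Z_1)$. Hence $\sigma'_u=\Phi_1^{-1}\circ\sigma_u$ is a smooth
family of sections defined near $Z_2$, and there
\[
(\sigma'_u)^*\omega_S=\sigma_u^*\eta_1=B_{\sigma_u}-\phi_u^*C_u=0 .
\]
For $u$ near $0$ and $1$ we have $\sigma'_u=\sigma_u$. The required family
is thus defined near $(I\times Z_2)\cup(\partial I\times\Sigma_2)$, and we
extend it to $I\times\Sigma_2$.
\end{proof}

\begin{theorem}\label{thm:maps}
Let $\Sigma_1$ and $\Sigma_2$ be singular Poisson surfaces. Then
$\phi\mapsto S_\phi$ induces a bijection from admissible maps
$\Sigma_2\to\Sigma_1$, modulo admissible homotopy, onto isomorphism classes
of Morita bimodules $\Sigma_1\leftarrow S\rightarrow\Sigma_2$. It takes
composition of maps to the tensor product.
\end{theorem}

\begin{proof}
{\it Claim 1: $S_\phi$ is a Morita bimodule.}

Let $\phi$ be a Poisson diffeomorphism on the neighborhood $U$ of $Z_2$.
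The manifold $S_\phi$ is covered by $J_2^{-1}(U)$ and
$J_2^{-1}(\Sigma_2^\circ)$. The first set is the open subset
$s^{-1}(\phi(U))$ of $(\Gamma(\Sigma_1),\Omega)$, with $J_1=t$ and
$J_2=(\phi|_U)^{-1}\circ s$. On the second, $(J_1,J_2)$ is a local
diffeomorphism to $\Sigma_1^\circ\times\Sigma_2^\circ$, and the $2$-form is
\[
(J_1^*\omega_1-J_2^*\phi^*\omega_1)+J_2^*B_\phi=J_1^*\omega_1-J_2^*\omega_2 .
\]
So $S_\phi$ is symplectic, and $J_1$ and $J_2$ are Poisson and
anti-Poisson submersions with symplectically orthogonal fibres.

The $J_2$-fibres are source fibres of $\Gamma(\Sigma_1)$. By (a), the
$J_1$-fibre over $y\in Z_1$ is the isotropy group at $y$. Over a point of
an open leaf $L_1$, the $J_1$-fibre is the pull-back by $\phi$ of the
universal cover of $L_1$. By (b), this is the universal cover of a leaf of
$\Sigma_2$. All fibres are therefore nonempty, connected and
simply-connected.

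The map $J_1$ is complete because $t$ is. If $X_f$ is complete on
$\Sigma_2$, the hamiltonian vector field of $J_2^*f$ is tangent to the
$J_1$-fibres. On a fibre of the first kind it is an invariant vector field
on a Lie group, and on a fibre of the second kind it is the lift of $-X_f$
to a covering space. Hence $J_2$ is complete.

\smallskip
\noindent{\it Claim 2: Every Morita bimodule is isomorphic to some
$S_\phi$.}

Take an adapted section $\sigma$, and let $\phi=\phi_\sigma$. By (M3),
$B_\sigma=\phi^*\omega_1-\omega_2$ on $\Sigma_2^\circ$. So $\phi$ relates
$\pi_2$ to $\pi_1$ at the points of $\Sigma_2^\circ$ near $Z_2$. It does so
on $Z_2$ as well, where both tensors vanish. By Lemma~\ref{lem:sections},
$\phi$ is admissible. Since $B_\sigma=B_\phi$, the claim follows from
\eqref{eq:reconstruct}.

\smallskip
\noindent{\it Claim 3: $S_\phi\cong S_\psi$ if and only if $\phi$ and
$\psi$ are admissibly homotopic.}

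The velocity of a family of sections $\sigma_u$ is tangent to the
$J_2$-fibres, so its contraction with $\omega_S$ is $a_u\circ dJ_1$ for a
unique section $a_u$ of $\phi_u^*T^*\Sigma_1$. By (M1) and Cartan's
formula,
\begin{equation}\label{eq:variation}
\partial_u\phi_u=\pi_1^\sharp a_u,\qquad
\partial_uB_{\sigma_u}=d(a_u\circ d\phi_u).
\end{equation}
If $S_\phi\cong S_\psi$, this bimodule has adapted sections inducing
$\phi$ and $\psi$. Join them as in Lemma~\ref{lem:moser}. The maps $\phi_u$
are admissible by the proof of Claim 2, and \eqref{eq:variation} gives
\eqref{eq:homotopy}.

Conversely, let $\phi_u$ be an admissible homotopy from $\phi$ to $\psi$,
and let $\sigma_0$ be the canonical section of $S_\phi$. For each $x$, lift
the cotangent path $u\mapsto a_u(x)$ to a path $\sigma_u(x)$ starting at
$\sigma_0(x)$. This is a smooth family of sections inducing $\phi_u$. By
\eqref{eq:variation}, $\sigma_1$ is adapted, so $S_\phi\cong S_\psi$ as in
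Claim 2.

\smallskip
The last assertion of the theorem follows from \eqref{eq:compose}, because
$B_{\phi\circ\phi'}=\phi'^*B_\phi+B_{\phi'}$.
\end{proof}

\begin{example}(Open surfaces)\label{ex:open}
Let $\Sigma_1$ be a sphere with three punctures and $\Sigma_2$ a torus with
one. Give each a Poisson structure with a single zero, equal to
$(x^2+y^2)\partial_x\wedge\partial_y$ on a closed unit coordinate disc $D$.
Each $\Sigma_i\setminus\mathrm{int}\,D$ deformation retracts onto
$\partial D$ with two loops attached. A homotopy equivalence between these
complements which fixes $\partial D$ extends by the identity over $D$, and
smoothing it gives an admissible map. So the two surfaces are Morita
equivalent, although they are not homeomorphic.
\end{example}

\subsection{Gauge versus Morita equivalence on closed surfaces}

Compactness rules out the behavior in Example~\ref{ex:open}. As in
\cite{RS}, the reason lies in two classical theorems, going back to Nielsen
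and to Baer, about compact connected orientable surfaces $F$, $F'$ with
nonempty boundary. See \cite[Thm.~13.1]{He} and \cite[Sec.~6]{Ep}, and
\cite[Chs.~1--2]{FM} for the disc and the passage to the smooth category.
\begin{itemize}
\item[(T1)] A smooth homotopy equivalence $F'\to F$ which restricts to a
diffeomorphism between collars of the boundaries is homotopic, relative to
a neighborhood of $\partial F'$, to a diffeomorphism.
\item[(T2)] A diffeomorphism of $F$ which is homotopic to the identity
relative to a neighborhood of $\partial F$ is isotopic to the identity
relative to a neighborhood of $\partial F$.
\end{itemize}

Let $\Sigma$ be closed and singular. A {\bf core} is a compact subsurface
$N\neq\Sigma$, with smooth boundary and possibly disconnected, whose
interior contains $Z$. Every neighborhood of $Z$ contains a core. Each
component of $\Sigma\setminus\mathrm{int}\,N$ has nonempty boundary and is
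oriented by $\omega$.

\begin{proposition}\label{prop:nielsen}
An admissible map $\phi:\Sigma_2\to\Sigma_1$ between closed singular
Poisson surfaces can be deformed to a diffeomorphism by an admissible
homotopy which is stationary near $Z_2$.
\end{proposition}

\begin{proof}
Let $U\supset Z_2$ be a neighborhood as in (a). The compact set
$\phi(\Sigma_2\setminus U)$ misses $Z_1$. Hence
$W=\phi(U)\setminus\phi(\Sigma_2\setminus U)$ is an open neighborhood of
$Z_1$, and $\phi:\phi^{-1}(W)\to W$ is a diffeomorphism. Choose a core
$N_1\subset W$, and put $N_2=\phi^{-1}(N_1)$ and
$K_i=\Sigma_i\setminus\mathrm{int}\,N_i$.

A component $F'$ of $K_2$ is mapped into a component $F$ of $K_1$, with
boundary going to boundary. A point of $F$ close to $\phi(\partial F')$ is
a regular value with exactly one preimage, so $\phi:F'\to F$ has degree
$\pm1$ and is onto. Since each point of $\partial K_1$ has exactly one
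preimage, $F'\mapsto F$ is a bijection between components, and
$\phi:F'\to F$ is a diffeomorphism between collars of the boundaries.

A map of degree $\pm1$ is surjective on fundamental groups, so
$\chi(F')\leq\chi(F)$. On the other hand, Lemma~\ref{lem:sections}, applied
to $S_\phi$, shows that $\chi(\Sigma_2)=\chi(\Sigma_1)$. As $N_2\cong N_1$,
we get $\chi(K_2)=\chi(K_1)$, and hence $\chi(F')=\chi(F)$ for every
component. Thus $\pi_1(F')\to\pi_1(F)$ is a surjection between free groups
of the same finite rank. Such a surjection is an isomorphism, so
$\phi:F'\to F$ is a homotopy equivalence. Now apply (T1) to each component,
leaving $\phi$ unchanged on $N_2$. The resulting homotopy keeps $K_2$ in
$K_1$, so it is admissible.
\end{proof}

A core determines a finite labeled graph $\Gr(\Sigma,N)$. It has a vertex
for each component of $N$, labeled by that component with its Poisson
structure, and a vertex for each component of
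$\Sigma\setminus\mathrm{int}\,N$, labeled by its genus. Each circle of
$\partial N$ is an edge joining the two pieces which it bounds. An {\bf
isomorphism} $\Gr(\Sigma_2,N_2)\to\Gr(\Sigma_1,N_1)$ is a genus-preserving
graph isomorphism whose effect on edges and on vertices of the first kind
is induced by a Poisson diffeomorphism $N_2\to N_1$.

\begin{theorem}\label{thm:closed}
Let $\Sigma_1$ and $\Sigma_2$ be closed singular Poisson surfaces. Every
Morita bimodule between them has a bisection which is lagrangian near
$Z_2$. The following are equivalent:
\begin{enumerate}
\item $\Sigma_1$ and $\Sigma_2$ are Morita equivalent;
\item they are gauge equivalent up to diffeomorphism;
\item some diffeomorphism $\Sigma_2\to\Sigma_1$ takes $Z_2$ onto $Z_1$ and
is Poisson near $Z_2$;
\item $\Gr(\Sigma_2,N_2)\cong\Gr(\Sigma_1,N_1)$ for some cores $N_1$ and
$N_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
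By Theorem~\ref{thm:maps} and Proposition~\ref{prop:nielsen}, every
bimodule is isomorphic to $S_\phi$ for an admissible diffeomorphism $\phi$.
The canonical section of $S_\phi$ is the required bisection, and 1 implies
3. Given $\phi$ as in 3, it carries the gauge transform of $\pi_2$ by
$B_\phi$ to $\pi_1$, so 3 implies 2. That 2 implies 1 is proved in
\cite{BR}.

To obtain 4 from 3, take a small core and its image. Conversely, the
Poisson diffeomorphism $N_2\to N_1$ in 4 respects the symplectic
orientations along the boundaries. For each pair $F'$, $F$ of corresponding
complementary components it therefore gives an orientation-preserving
diffeomorphism $\partial F'\to\partial F$. Since the genera agree, this
extends to a diffeomorphism $F'\to F$, which can be adjusted in a collar so
that the pieces fit smoothly. This gives 3.
\end{proof}

\begin{corollary}
For arbitrary Poisson structures on closed connected surfaces, Morita
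equivalence is the same as gauge equivalence up to diffeomorphism.
\end{corollary}

\begin{proof}
Only the nonsingular cases remain. Morita equivalent zero structures live
on diffeomorphic surfaces, since $J_1$ and $J_2$ then have the same fibres.
Morita equivalent symplectic surfaces have isomorphic fundamental groups
\cite{Xu}, so they are diffeomorphic, and any two symplectic forms on one
manifold are gauge equivalent.
\end{proof}

Whenever the germs along $Z$ can be classified, Theorem~\ref{thm:closed}
produces explicit invariants.

\begin{example}(Zero curves of finite order)
Suppose that $Z$ is a finite union of disjoint two-sided circles, and that
near each of them $\omega=g(x,\theta)\,x^{-k}dx\wedge d\theta$ with
$\theta\in\R/\mathbb Z$, $g>0$ and $k\geq1$. The order $k$ may depend on
the circle, and either side may be taken as $x>0$. Let $\bar g(x)$ be the
mean of $g$ over $\theta$. Replacing $\theta$ by
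$\bar g^{-1}\int_0^\theta g$ turns $g$ into $\bar g$. The implicit function
theorem, applied to primitives of $\bar g\,x^{-k}dx$, then gives an
increasing change of $x$ after which
\[
\omega=\frac{r}{x}\,dx\wedge d\theta\quad(k=1),\qquad
\omega=\Bigl(\frac1{x^k}+\frac rx\Bigr)dx\wedge d\theta\quad(k\geq2)
\]
for a constant $r$. The numbers $r_+=r$ and $r_-=(-1)^{k-1}r$ are
invariants of the two sides of the circle. Indeed, $r_\pm$ is the
coefficient of $\log(1/\varepsilon)$ in the expansion of the area of
$\{\varepsilon<\pm x<\varepsilon_0\}$, and a change of defining function
alters only the powers of $1/\varepsilon$ and the bounded terms.

Form the graph whose vertices are the open leaves and whose edges are the
zero curves. Label each vertex by its genus, each edge by $k$, and the two
ends of each edge by $r_\pm$. By Theorem~\ref{thm:closed}, this graph is a
complete Morita invariant. When $k=1$ the number $r$ is the modular period,
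and for TSS we recover the classification in \cite{BW}. (There the edges
are also directed, using an orientation of $\Sigma$. Since a Morita
equivalence may reverse that orientation, the directions count only up to
simultaneous reversal.)
\end{example}

We can also say exactly when the gauge transformation is unnecessary.

\begin{proposition}\label{prop:exact}
A Morita bimodule $S$ between closed singular Poisson surfaces comes from a
Poisson diffeomorphism if and only if $\omega_S$ is exact. In particular,
Morita equivalent singular structures on closed nonorientable surfaces are
isomorphic, and for these $\Pic(\Sigma)=\Out(\Sigma)$.
\end{proposition}

\begin{proof}
A section $\sigma$ is a homotopy equivalence, so $\omega_S$ is exact if and
only if $B_\sigma$ is. This holds if $\sigma$ is lagrangian, and also if
$\Sigma_2$ is nonorientable.

Suppose that $\omega_S$ is exact. Take an adapted bisection $\sigma$ with
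map $\phi$, and write $C=(\phi^{-1})^*B_\sigma=d\beta$ on $\Sigma_1$. With
$c=C/\omega_1$, the function $1-c$ equals $1$ on $Z_1$ and
$(\phi^{-1})^*\omega_2/\omega_1$ elsewhere. It never vanishes, so it is
positive. The forms $\alpha_\tau$ of \eqref{eq:moser} are therefore defined
on all of the compact surface $\Sigma_1$. The flow $\Phi_\tau$ is then
global and covers an isotopy of $\Sigma_1$, and $\Phi_1^{-1}\circ\sigma$ is
a lagrangian bisection.
\end{proof}

\begin{remark}
For an admissible diffeomorphism $\phi$ of a TSS with regularized volume
$v$, we have $\int_\Sigma B_\phi=(\deg\phi-1)v$. So every
orientation-preserving self-equivalence comes from a Poisson automorphism,
in agreement with \cite{RS}. An orientation-reversing one does so only when
$v=0$.
\end{remark}

\section{Picard groups of closed Poisson surfaces}

Let $\Sigma$ be closed and singular. We write $\D$ for the group of
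admissible diffeomorphisms of $\Sigma$, that is, those which preserve $Z$
and are Poisson near $Z$. Let $\D_0$ consist of the time-one maps of
isotopies generated by vector fields $\pi^\sharp\alpha_u$, where the
$1$-forms $\alpha_u$ are closed near $Z$. Such an isotopy is an admissible
homotopy, and concatenation shows that $\D_0$ is a subgroup of $\D$. It
contains the time-one map of every isotopy with compact support in
$\Sigma^\circ$.

Two further groups will appear. For an open leaf $L$, let $\Mod(L)$ be the
group of compactly supported diffeomorphisms of $L$ modulo compactly
supported isotopy. Let $\Out_Z(\Sigma)$ be the group of germs along $Z$ of
Poisson diffeomorphisms between neighborhoods of $Z$, modulo the germs of
elements of $\D_0$. The latter form a normal subgroup, since closed
$1$-forms near $Z$ can be transported by a germ and then cut off.

The next lemma shows that a smooth section of the groupoid cannot wind
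around the open leaves near $Z$.

\begin{lemma}\label{lem:loops}
Let $b$ be a section of $s:\Gamma(\Sigma)\to\Sigma$ with $t\circ b=\id$
near $Z$. Then $b(y)=1_y$ for all $y\in\Sigma^\circ$ near $Z$.
\end{lemma}

\begin{proof}
Otherwise there are points $y_n\in\Sigma^\circ$ converging to some $x\in Z$
such that $t(b(y_n))=y_n$ and $b(y_n)$ is not a unit. Choose coordinates
around $x$, and regard each $\xi\in\R^2$ as a $1$-form with constant
coefficients on the chart. Let $\Exp(y,\xi)$ be the image of $1_y$ under
the time-one flow of $V_\xi$. Since $\pi(x)=0$, this is defined on a
neighborhood of $\{x\}\times\R^2$, and $s(\Exp(y,\xi))=y$.

Up to sign, $\Exp(x,\cdot)$ is the exponential map of the isotropy group
at $x$. This group is either $\R^2$ or the connected affine group of the
line, so its exponential map is a diffeomorphism. By the inverse function
theorem, $b(y_n)=\Exp(y_n,\xi_n)$ for large $n$, and necessarily
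$\xi_n\neq0$. The integral curve of $\pi^\sharp\xi_n$ through $y_n$ then
stays in the chart and closes up at time one. But it runs along a straight
line parallel to $\ker\xi_n$, with nowhere vanishing velocity. This is a
contradiction.
\end{proof}

\begin{theorem}\label{thm:pic}
For a closed singular Poisson surface $\Sigma$, the map
$\phi\mapsto S_\phi$ induces an isomorphism
\[
\D/\D_0\cong\Pic(\Sigma).
\]
Extension by the identity and passage to germs give an exact sequence
\begin{equation}\label{eq:exact}
1\to\bigoplus_L\Mod(L)\to\Pic(\Sigma)\to\Out_Z(\Sigma),
\end{equation}
where $L$ runs over the open leaves. The image of the last map consists of
the classes of those $\psi$ which induce an isomorphism
$\Gr(\Sigma,N)\to\Gr(\Sigma,\psi(N))$ for some core $N$.
\end{theorem}

\begin{proof}
We first record a consequence of (T2).
\begin{itemize}
\item[$(*)$] If a diffeomorphism of $\Sigma$ is joined to the identity by a
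smooth family of maps which equal the identity near $Z$ and send
$\Sigma^\circ$ into itself, then it is isotopic to the identity with
compact support in $\Sigma^\circ$.
\end{itemize}
Indeed, the family is the identity outside a compact set
$A\subset\Sigma^\circ$. Choose a compact subsurface of $\Sigma^\circ$ whose
interior contains $A$ and all its images, and apply (T2) to each component.

By Theorem~\ref{thm:maps} and Proposition~\ref{prop:nielsen},
$\D\to\Pic(\Sigma)$ is a surjective homomorphism whose kernel contains
$\D_0$. Let $\phi$ be in the kernel. As in Claim 3 above, there is an
admissible homotopy $\phi_u$ from $\id$ to $\phi$ which is induced by a
family of sections. By Lemma~\ref{lem:sections}(ii), we can write
$a_u=\alpha_u\circ\phi_u$ near $Z$ for a smooth family of $1$-forms
$\alpha_u$ defined near $Z$. These are closed near $Z$ by
\eqref{eq:homotopy}. Cut them off away from $Z$, and let $\psi_u$ be the
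isotopy generated by $\pi^\sharp\alpha_u$. Then $\psi_1\in\D_0$, and
$\psi_u=\phi_u$ near $Z$ by uniqueness of integral curves. Applying $(*)$
to $\psi_u^{-1}\circ\phi_u$, we find that $\psi_1^{-1}\circ\phi\in\D_0$.
So the kernel is $\D_0$.

The maps in \eqref{eq:exact} are now well defined, and their composition is
trivial. If $\phi\in\D$ has the same germ as $\psi\in\D_0$, then
$\psi^{-1}\circ\phi$ has compact support in $\Sigma^\circ$. This support
meets only finitely many leaves, and each leaf is preserved because none is
compact. This proves exactness at $\Pic(\Sigma)$.

For injectivity, let $\phi$ have compact support in $\Sigma^\circ$, and
suppose that $S_\phi\cong\Gamma(\Sigma)$. Then $\Gamma(\Sigma)$ has a
section $b$ with $t\circ b=\phi$. Replace the values of $b$ on $Z$ by
units. By Lemma~\ref{lem:loops}, the result $b'$ equals the unit section
near $Z$, so it is smooth, and still $t\circ b'=\phi$. By
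Lemma~\ref{lem:sections}(i), we can join the unit section to $b'$ through
sections which equal the unit section near $Z$. Composing with $t$ and
applying $(*)$, we see that $\phi$ is trivial in $\bigoplus_L\Mod(L)$.

Finally, the proof of the equivalence of 3 and 4 in
Theorem~\ref{thm:closed} shows that a germ extends to an element of $\D$
exactly when it has a representative inducing an isomorphism of labeled
graphs.
\end{proof}

For TSS, a description of the Picard group by isotopy classes of
diffeomorphisms is the main result of \cite{RS}. The sequence
\eqref{eq:exact} shows that the mapping class groups of the open leaves
survive in $\Pic(\Sigma)$ however badly $\pi$ degenerates.

\section{Lie--Poisson structures on duals of reductive Lie algebras}

On the dual of a Lie algebra it is easy to find a lagrangian bisection near
the origin. The difficulty is to extend it, since the vector fields one
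would like to use need not be complete when the coadjoint orbits are
noncompact. We will obtain completeness by averaging over a compact group.

We use the following result of Bursztyn, Lima and Meinrenken
\cite[Sec.~2]{BLM}. Let $Y$ be a complete vector field, and let $\Lambda$
be a closed submanifold such that $Yf-f$ vanishes to second order along
$\Lambda$ whenever $f|_\Lambda=0$. Then there is a tubular neighborhood
embedding of the normal bundle of $\Lambda$ which carries the Euler vector
field to $Y$.

\begin{theorem}\label{thm:lie}
Let $\g$ be a finite-dimensional real Lie algebra. Suppose that there are a
subalgebra $\kk$ which generates a compact subgroup $K$ of the adjoint
group, and an invariant quadratic form $Q$ on $\g^*$ which is positive
definite on the annihilator of $\kk$. Then every Morita self-equivalence of
$\g^*$ has a lagrangian bisection, so that
\[
\Pic(\g^*)=\Out(\g^*).
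\]
In particular, this holds for every real reductive Lie algebra.
\end{theorem}

\begin{proof}
If $\g$ is reductive, take for $\kk$ the sum of the center and the compact
part of a Cartan decomposition of $[\g,\g]$. For $Q$, take the dual of the
Killing form of $[\g,\g]$, pulled back to $\g^*$. So the last statement
follows from the first.

Let $\g^*\leftarrow S\rightarrow\g^*$ be a Morita bimodule. By (M3),
$\Lambda=J_2^{-1}(0)$ equals $J_1^{-1}(x_0)$ for a zero $x_0$ of $\pi$.
Translation by $x_0$ is a Poisson automorphism, so we may assume that
$x_0=0$. Let $G$ be the simply-connected group with Lie algebra $\g$. Since
$\Gamma(\g^*)$ is the coadjoint action groupoid, its right action makes
$J_1$ a principal $G$-bundle on which $J_2$ is an equivariant momentum map.
Up to an overall sign, the generators are the vector fields $R_\xi$ given
by $i_{R_\xi}\omega_S=-d\langle J_2,\xi\rangle$. We write $E$ for the Euler
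vector field on $\g^*$, and regard elements of $\g$ as linear functions on
$\g^*$.

\smallskip
\noindent{\it Claim 1: $\omega_S$ has a $G$-invariant primitive $\lambda$
which vanishes at all points of $\Lambda$ and satisfies
$\lambda(R_\xi)=\langle J_2,\xi\rangle$.}

A principal connection gives an equivariant $\g$-valued $1$-form $\theta$
with $\theta(R_\xi)=\xi$. The closed form
$\omega_S-d\langle J_2,\theta\rangle$ is invariant and is annihilated by
the $R_\xi$, so it equals $J_1^*d\beta$ for a $1$-form $\beta$ on $\g^*$.
Put $\lambda=\langle J_2,\theta\rangle+J_1^*\beta$. Along the orbit
$\Lambda$ this form is invariant and horizontal, so it agrees there with
$J_1^*d\xi$ for some $\xi\in\g$. Subtracting $J_1^*d\xi$ proves the claim.

\smallskip
Define $Y$ by $i_Y\omega_S=\lambda$. Then $L_Y\omega_S=\omega_S$,
$Y|_\Lambda=0$, and
\[
Y\langle J_2,\xi\rangle=\lambda(R_\xi)=\langle J_2,\xi\rangle ,
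\]
so $Y$ is $J_2$-related to $E$. The components of $J_2$ are defining
functions for $\Lambda$. Hence $Yf-f$ vanishes to second order along
$\Lambda$ whenever $f|_\Lambda=0$. Being $G$-invariant, $Y$ is also
$J_1$-related to a vector field $E+X$ on $\g^*$, and $X$ vanishes to second
order at $0$. Since $L_{E+X}\pi=-\pi=L_E\pi$, the vector field $X$ is
Poisson.

\smallskip
\noindent{\it Claim 2: We can choose $\lambda$ so that $X\xi$ is a Casimir
function for every $\xi\in\kk$.}

For $\xi\in\kk$, let $k_\tau\in K$ be the flow of $X_\xi$. From
$[X,X_\xi]=X_{X\xi}$ we get
\[
k_1^*X=X-X_{f_\xi},\qquad f_\xi=\int_0^1k_\tau^*(X\xi)\,d\tau ,
\]
and $df_\xi(0)=0$. As $K$ is compact and connected, $\xi\mapsto k_1$ maps
some compact subset of $\kk$ onto $K$. Haar measure is therefore the image
of a compactly supported probability measure on $\kk$. Integrating $f_\xi$
against this measure gives a smooth function $f$, with $df(0)=0$, such that
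$X-X_f$ is $K$-invariant. Replacing $\lambda$ by $\lambda-J_1^*df$
preserves the properties in Claim 1 and replaces $X$ by $X-X_f$. After this
change, $X_{X\xi}=[X,X_\xi]=0$ for $\xi\in\kk$.

\smallskip
\noindent{\it Claim 3: $Y$ and $E+X$ are complete, and every integral curve
of $E+X$ tends to $0$ as $\tau\to-\infty$.}

If $c$ is a Casimir function, then $J_1^*c$ is constant on the $J_2$-fibres
by (M1). So $J_1^*c=J_2^*\hat c$ for a smooth function $\hat c$ with
$\hat c(0)=c(0)$. Let $z(\tau)$ be a maximal integral curve of $Y$, and put
$x(\tau)=J_1(z(\tau))$ and $y=J_2(z(0))$. Then $J_2(z(\tau))=e^\tau y$.
Since $Y$ is an invariant vector field on a principal bundle, $x(\tau)$ is
a maximal integral curve of $E+X$. For $\xi\in\kk$, write $c_\xi=X\xi$.
Solving the equation
$\frac{d}{d\tau}\xi(x(\tau))=\xi(x(\tau))+\hat c_\xi(e^\tau y)$, we obtain
\begin{equation}\label{eq:ode}
\xi(x(\tau))=e^\tau\Bigl(\xi(x(0))+\int_0^\tau e^{-u}\hat c_\xi(e^uy)\,du\Bigr),
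\qquad Q(x(\tau))=\hat Q(e^\tau y).
\end{equation}
Because $\hat c_\xi(0)=0$, the integrand is bounded on every half-line
$u\leq T$. So the right-hand sides in \eqref{eq:ode} are bounded on bounded
intervals and tend to $0$ as $\tau\to-\infty$. By hypothesis,
$Q+M\sum_j\xi_j^2$ is positive definite when the $\xi_j$ form a basis of
$\kk$ and $M$ is large. Hence $x(\tau)$ cannot escape in finite time, and
it tends to $0$ as $\tau\to-\infty$. This proves the claim.

\smallskip
We may now apply the result of \cite{BLM} to $Y$ and $\Lambda$. Let
$\iota$ be the restriction of the resulting embedding to one fibre of the
normal bundle. The smooth map $J_2\circ\iota$ commutes with positive
dilations, so it equals its derivative at $0$, which is a linear
isomorphism. Then $\sigma=\iota\circ(J_2\circ\iota)^{-1}$ is a section of
$S$ relating $E$ to $Y$. It follows that $L_EB_\sigma=B_\sigma$. The
coefficients of $B_\sigma$ are thus smooth and homogeneous of degree $-1$,
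so $B_\sigma=0$.

Finally, $\sigma$ is transverse to $\Lambda=J_1^{-1}(0)$, so $\phi_\sigma$
maps a small ball $D$ around $0$ diffeomorphically onto a neighborhood of
$0$. Since $\phi_\sigma$ intertwines the flows of $E$ and $E+X$, it is an
open embedding on each $e^\tau D$, and hence on $\g^*$. It is onto because
every integral curve of $E+X$ meets $\phi_\sigma(D)$. So $\sigma$ is a
lagrangian bisection.
\end{proof}

\begin{example}(Motion groups)
The theorem also applies to $\g=\kk\ltimes V$, where $V$ is an orthogonal
representation of a compact connected group with Lie algebra $\kk$. Here
$Q$ is the squared norm of the restriction to $V$. This includes the Lie
algebras of the Euclidean groups.
\end{example}

\begin{remark}
For compact semisimple $\g$, Bursztyn and Fernandes \cite{BF} go on to
identify $\Out(\g^*)$ with the finite group $\Out(\g)$, as predicted in
\cite{BW}. That second step fails in the noncompact case. M\u{a}rcu\c{t}
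and Zeiser \cite{MZ} construct an infinite-dimensional group of Poisson
automorphisms of $\mathfrak{sl}_2(\R)^*$ which acts faithfully on the leaf
space.
\end{remark}

\section{Further questions}

\subsection{Germs along the zero set}

Theorems~\ref{thm:closed} and \ref{thm:pic} reduce the Morita theory of a
closed surface to the Poisson geometry of the germ along $Z$. They do not
classify these germs, and since every closed set is the zero set of a
smooth function, one cannot expect a list. For real-analytic structures it
would be interesting to compute $\Out_Z(\Sigma)$, and to decide when the
sequence \eqref{eq:exact} splits over its image.

\subsection{General Lie algebras}

The hypothesis of Theorem~\ref{thm:lie} is used only in Claims 2 and 3. The
conjecture of \cite{BF} would therefore follow for any $\g$ if $E+X$ could
always be corrected by a hamiltonian vector field $X_f$, with $df(0)=0$, so
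as to satisfy Claim 3. We do not know whether this is possible, even for
nilpotent Lie algebras.

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{BF} {\sc Bursztyn, H., Fernandes, R.L.:} {\em Picard groups of
Poisson manifolds}. J. Differential Geom. {\bf 109} (2018), 1--38.

\bibitem{BLM} {\sc Bursztyn, H., Lima, H., Meinrenken, E.:} {\em Splitting
theorems for Poisson and related structures}. J. Reine Angew. Math.
{\bf 754} (2019), 281--312.

\bibitem{BR} {\sc Bursztyn, H., Radko, O.:} {\em Gauge equivalence of Dirac
structures and symplectic groupoids}. Ann. Inst. Fourier {\bf 53} (2003),
309--337.

\bibitem{BW} {\sc Bursztyn, H., Weinstein, A.:} {\em Picard groups in
Poisson geometry}. Mosc. Math. J. {\bf 4} (2004), 39--66.

\bibitem{CF} {\sc Crainic, M., Fernandes, R.L.:} {\em Integrability of
Poisson brackets}. J. Differential Geom. {\bf 66} (2004), 71--137.

\bibitem{Ep} {\sc Epstein, D.B.A.:} {\em Curves on $2$-manifolds and
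isotopies}. Acta Math. {\bf 115} (1966), 83--107.

\bibitem{FM} {\sc Farb, B., Margalit, D.:} {\em A Primer on Mapping Class
Groups}. Princeton University Press, 2012.

\bibitem{He} {\sc Hempel, J.:} {\em $3$-Manifolds}. Ann. of Math. Studies
86, Princeton University Press, 1976.

\bibitem{La} {\sc Lanius, M.:} {\em A classification of star log symplectic
structures on a compact oriented surface}. arXiv:1705.01793.

\bibitem{MZ} {\sc M\u{a}rcu\c{t}, I., Zeiser, F.:} {\em The Poisson
cohomology of $\mathfrak{sl}_2^*(\R)$}. arXiv:1911.11732.

\bibitem{MT} {\sc Mart\'{\i}nez Torres, D.:} {\em The diffeomorphism type
of canonical integrations of Poisson tensors on surfaces}. Canad. Math.
Bull. {\bf 58} (2015); arXiv:1408.4689.

\bibitem{Me} {\sc Meigniez, G.:} {\em Submersions, fibrations and bundles}.
Trans. Amer. Math. Soc. {\bf 354} (2002), 3771--3787.

\bibitem{MW} {\sc Mikami, K., Weinstein, A.:} {\em Moments and reduction
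for symplectic groupoids}. Publ. RIMS, Kyoto Univ. {\bf 24} (1988),
121--140.

\bibitem{MP} {\sc Miranda, E., Planas, A.:} {\em Equivariant classification
of $b^m$-symplectic surfaces and Nambu structures}. arXiv:1607.01748.

\bibitem{Ra} {\sc Radko, O.:} {\em A classification of topologically stable
Poisson structures on a compact oriented surface}. J. Symplectic Geom.
{\bf 1} (2002), 523--542.

\bibitem{RS} {\sc Radko, O., Shlyakhtenko, D.:} {\em Picard groups of
topologically stable Poisson structures}. Pacific J. Math. {\bf 224}
(2006), 151--183.

\bibitem{Sc} {\sc Scott, G.:} {\em The geometry of $b^k$ manifolds}.
J. Symplectic Geom. {\bf 14} (2016), 71--95.

\bibitem{Vi} {\sc Villatoro, J.:} {\em Picard groups of $b$-symplectic
manifolds}. arXiv:1609.05406.

\bibitem{Xu} {\sc Xu, P.:} {\em Morita equivalence of Poisson manifolds}.
Comm. Math. Phys. {\bf 142} (1991), 493--509.

\end{thebibliography}
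\end{footnotesize}
\end{document}
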